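\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Growth of Sobolev norms on compact surfaces]
{Power-law growth of Sobolev norms for wave equations with homogeneous nonlinearity on every compact surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Bourgain's problem on unbounded Sobolev orbits for the defocusing wave equation with the nonlinearity $|u|^{p-1}u$, $1<p<2$. On every compact Riemannian surface, we construct solutions with arbitrarily small data whose higher Sobolev norms grow like a power of $t$ along a sequence of times. Nothing is assumed on the metric or on its spectrum. The proof starts from the Fourier series expansion of a homogeneous nonlinearity, which Masaki, Miyazaki and Uriya used in long range scattering. The harmonics of this expansion decay only polynomially, and they pass energy from a spatially constant oscillation directly to eigenfunctions of arbitrarily high frequency.
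\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the long time behavior of real-valued solutions to the defocusing wave equation
\begin{equation}\label{NLW}\tag{NLW}
\partial_t^2u-\Delta u+f(u)=0,\qquad f(u)=|u|^{p-1}u,
\end{equation}
on a compact Riemannian manifold $M$. The conserved energy
\[
E=\int_M\Big(\frac12(\partial_tu)^2+\frac12|\nabla u|^2+F(u)\Big),\qquad F(u)=\frac{|u|^{p+1}}{p+1},
\]
keeps $(u,\partial_tu)$ bounded in $H^1\times L^2$. We ask whether a higher Sobolev norm can be unbounded along a single solution, and whether it can grow at a power rate. For Hamiltonian equations on compact domains, these questions go back to Bourgain \cite{B1,B2}.

Most of the known results concern Schr\"odinger type equations. Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} obtained large but finite growth for the cubic equation on $\mathbb T^2$ (see also \cite{GK}). Unbounded orbits were found by Hani \cite{H} for modified cubic nonlinearities, by Hani, Pausader, Tzvetkov and Visciglia \cite{HPTV} on $\R\times\mathbb T^2$, and by G\'erard and Grellier \cite{GG} for the Szeg\H{o} equation. Very recently, Chen constructed infinite cascades for the cubic half-wave equation on the circle \cite{C1} and for the cubic Schr\"odinger equation on the square torus \cite{C2}.

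For wave equations, Bourgain \cite{B1} obtained growth on the circle after replacing the Laplacian by a specially designed multiplier. Giuliani \cite{Gi} proved finite growth for certain resonant equations on the circle, and exchanges of energy without growth were constructed on $\mathbb T^2$ in \cite{GGMP}.

All of these works use resonances between explicitly known frequencies. On a general manifold no such resonance is available. To our knowledge, no unbounded orbit has been obtained for an autonomous nonlinear wave or Schr\"odinger equation with an arbitrary metric. Our aim is to obtain one, with a power rate, in dimensions one and two.

\medskip
We borrow an idea of Masaki and Miyazaki \cite{MM} and of Masaki, Miyazaki and Uriya \cite{MMU}. They view a homogeneous nonlinearity, evaluated on an oscillating profile, as a periodic function of the phase, and expand it into a Fourier series. One harmonic is resonant and determines the dynamics. The infinitely many others are removed by using their oscillation.

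Our profile is constant in space. Let $y$ be the solution of $y''+f(y)=0$ with $y(0)>0$, $y'(0)=0$ and minimal period $2\pi$. Up to translation, the nonzero solutions of this equation are
\[
y_b(t)=b^{\frac2{p-1}}y(bt),\qquad b>0.
\]
The linearization of \eqref{NLW} at $y$ contains the potential
\begin{equation}\label{eq:V}
V(\theta):=f'(y(\theta))=\sum_{l\in\Z}V_le^{2il\theta},\qquad V_l=V_{-l}\in\R.
\end{equation}
For $1<p<2$, we show in Appendix \ref{app} that
\begin{equation}\label{eq:Vl}
|V_l|=(2\beta_*+o(1))|l|^{-p}\quad\text{as }|l|\to\infty,\qquad\text{with }\beta_*>0.
\end{equation}
In \cite{MM,MMU}, the resonant harmonic is the first one, and the slow decay of the others is an obstacle. Here the slow decay is the source of growth. For an eigenfunction of frequency close to $n$, the resonant harmonic is the $n$-th one, and it acts within a time polynomial in $n$.

\subsection{Main results}
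We work under the following hypothesis.

\begin{assumption}\label{asmp}
$M$ is a smooth compact connected Riemannian manifold of dimension one or two. If $M$ has a boundary, the Neumann condition is imposed. The exponent satisfies $1<p<2$.
\end{assumption}

We normalize the volume measure to have mass one. Let $\Lambda=\sqrt{-\Delta}$, and let $H^s$ be the Sobolev space with norm $\norm{(1+\Lambda)^s\cdot}_{L^2}$. Put $\cH^s=H^s\times H^{s-1}$ and $\vec u=(u,\partial_tu)$. Set
\[
s_0=2+\frac p2,\qquad s_1=s_0+\min\Big\{\frac{p-1}2,\frac{2-p}4\Big\}.
\]
The equation is globally well-posed in $\cH^1$. For $1\le s<s_1$, the $\cH^s$ regularity persists and the norm grows at most polynomially (Lemma \ref{lem:upper}).

\begin{theorem}[Power-law growth]\label{thm:main}
Under Assumption \ref{asmp}, there is a dense $G_\delta$ set $\mathcal B\subset(0,\infty)$ with the following property. For any $b\in\mathcal B$, $s\in(s_0,s_1)$ and $\varepsilon>0$, \eqref{NLW} has a solution with $\vec u\in C(\R;\cH^s)$ such that
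\[
\norm{\vec u(0)-\vec y_b(0)}_{\cH^s}<\varepsilon,\qquad
\lim_{t\to\infty}\norm{\vec u(t)-\vec y_b(t)}_{\cH^1}=0,
\]
and
\begin{equation}\label{eq:growth}
\limsup_{t\to\infty}\Big(\frac t{\log t}\Big)^{-\frac{s-s_0}{p+1}}\norm{\vec u(t)}_{\cH^s}>0.
\end{equation}
In particular, every neighborhood of the origin in $\cH^s$ contains data for which \eqref{eq:growth} holds.
\end{theorem}

\begin{remark}
The theorem covers the circle, every closed surface, and every smooth bounded planar domain. A solution on $M$ is also a solution on $M\times M'$ for any closed manifold $M'$. Hence the same growth occurs on such products, for instance on $\mathbb T^d$ for all $d$.
\end{remark}

\begin{remark}
The growth is obtained along a sequence of times, and the energy carried by the high frequencies tends to zero. We do not claim that the data are smooth or that the range of $s$ is optimal. The method does not apply to polynomial nonlinearities, for which $V_l$ decays exponentially. General manifolds of dimension three or more are left open.
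\end{remark}

\subsection{Strategy and new ingredients}
Let $\phi_0=1,\phi_1,\phi_2,\dots$ be a real orthonormal basis of $L^2$ with $\Lambda\phi_j=k_j\phi_j$ and $0=k_0<k_1\le k_2\le\cdots$. For $j\ge1$, set
\[
z_j[u]=k_j(u,\phi_j)_{L^2}+i(\partial_tu,\phi_j)_{L^2}.
\]
If $u$ solves \eqref{NLW}, then $b^{-2/(p-1)}u(t/b)$ solves \eqref{NLW} for the metric multiplied by $b^2$, whose frequencies are $k_j/b$. We let $\mathcal B$ be the set of $b$ for which $(k_j/b)_{j\ge1}$ is \emph{admissible} in the sense of Section \ref{sec:adm}. It is therefore enough to prove the theorem for $b=1$ and an admissible sequence $(k_j)$.

Let $\mathcal S$ be the set of solutions $v$ such that $\norm{\vec v(t)-\vec y(t)}_{\cH^1}$ decays exponentially as $t\to\infty$. The core of the proof is the existence of one large excursion within $\mathcal S$.

\begin{proposition}\label{prop:main}
Let $(k_j)$ be admissible and $s\in(s_0,s_1)$. There are $c_0>0$, a sequence of frequencies $N=k_{j(N)}\to\infty$, solutions $U_N\in\mathcal S$, and times $T_N\sim N^{p+1}\log N$ such that
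\begin{gather}
\norm{\vec U_N(0)-\vec y(0)}_{\cH^s}+\sup_{t\ge0}\norm{\vec U_N(t)-\vec y(t)}_{\cH^1}\to0,\label{eq:small}\\
|z_{j(N)}[U_N](T_N)|\ge c_0N^{-1-\frac p2}.\label{eq:peak}
\end{gather}
\end{proposition}

The exponents arise as follows. The resonant harmonic makes a mode of frequency $N$ grow at the rate $N^{-p-1}$. This mode takes its energy from the mean value of $u$, whose oscillation then slows down. The resonance is lost when the mode has energy of order $N^{-p-2}$, that is, $\cH^s$ norm of order $N^{s-s_0}$. After that the mode returns its energy along a homoclinic loop.

The main difficulty is that lower frequencies may be much more unstable than $N$, and we have no symmetry to exclude them. We choose $b$ by a best approximation argument which uses only Weyl's upper bound. It makes all the lower frequencies non-resonant, except for a few which can be treated by shooting. Infinitely many excursions are then superposed by solving a final state problem.

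Several tools come from earlier work. The instability of spatially constant solutions through Hill's equation is classical (see \cite{JMMP}), and the dynamics near such solutions on compact surfaces was studied in \cite{GJT}. Chaining homoclinic excursions goes back to Arnold \cite{A}. The passage from repeated finite growth to an unbounded orbit is in the spirit of \cite{H}. The shooting argument is of the type used in \cite{CMM}.

\medskip
Section \ref{sec:pre} contains the nonlinear estimates, the analysis of the linearized equation, and the choice of $b$. In Section \ref{sec:glue}, we deduce Theorem \ref{thm:main} from Proposition \ref{prop:main}. That proposition is proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

Besides elliptic regularity and Sobolev embeddings, we use the following standard facts in dimension at most two:
\begin{gather}
\#\{j;\ k_j\le K\}\le CK^2\qquad(K\ge1),\label{eq:weyl}\\
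\norm h_{L^\infty}^2\le C\norm h_{L^2}\norm h_{H^2},\qquad
\norm{\nabla h}_{L^4}^2\le C\norm h_{L^\infty}\norm h_{H^2}.\label{eq:GN}
\end{gather}

\subsection{Estimates on the nonlinear remainder}
Put
\[
R(Y,h)=f(Y+h)-f(Y)-f'(Y)h.
\]
For $Y\ne0$, homogeneity gives $R(Y,h)=f(Y)R(1,h/Y)$. Hence
\begin{equation}\label{eq:Rpt}
|R(Y,h)|\le C\min\{|Y|^{p-2}h^2,\ |h|^p\}.
\end{equation}
We need more than $p$ derivatives of $R$. The gain of half a derivative for such functions is known from \cite{BM,PT}. We prove directly the version that we use. Let $\vartheta_*=\min\{2,p+\frac12\}$, and note that $s_1-1\le\vartheta_*$.

\begin{lemma}\label{lem:R}
Let $1\le\vartheta<\vartheta_*$. For any $Y\in\R\setminus\{0\}$ and real $h\in H^2$,
\[
\norm{\Lambda^\vartheta R(Y,h)}_{L^2}\le C|Y|^{p-2}\norm h_{L^\infty}\norm h_{L^2}^{1-\frac\vartheta2}\norm h_{H^2}^{\frac\vartheta2}.
\]
\end{lemma}

\begin{proof}
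We may take $Y=1$. A dyadic partition of unity around $x=-1$ gives
\[
R(1,x)=g_1(x)+\sum_{r=1/2,1/4,\dots}g_r(x).
\]
Here $g_1$ is smooth, $g_1(0)=g_1'(0)=0$ and $|g_1''|\le C$. For $r\le1/2$, the function $g_r$ is smooth, is supported in $|1+x|\le r$, and satisfies $|g_r^{(m)}|\le Cr^{p-m}$ for $m\le2$. We claim that
\begin{equation}\label{eq:gr}
\begin{aligned}
\norm{\nabla g_r(h)}_{L^2}&\le Cr^{p-\frac12}\norm h_{L^\infty}\norm h_{L^2}^{1/2}\norm h_{H^2}^{1/2},\\
\norm{\Delta g_r(h)}_{L^2}&\le Cr^{p-\frac32}\norm h_{L^\infty}\norm h_{H^2}.
\end{aligned}
\end{equation}
For $r=1$ this follows from the chain rule and \eqref{eq:GN}.

Let $r\le1/2$. We may assume $\norm h_{L^\infty}\ge1/2$, since otherwise $g_r(h)=0$. Let $\psi$ be the primitive of the indicator function of $[-1-r,-1+r]$ with $\psi(0)=0$. Then $|\psi(x)|\le4r\min\{1,|x|\}$. Integration by parts and \eqref{eq:GN} give
\begin{align*}
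\int_{|1+h|\le r}|\nabla h|^2&=-\int\psi(h)\Delta h\le Cr\norm h_{L^2}\norm h_{H^2},\\
\int_{|1+h|\le r}|\nabla h|^4&=-\int\psi(h)\operatorname{div}(|\nabla h|^2\nabla h)\le Cr\norm h_{L^\infty}\norm h_{H^2}^2.
\end{align*}
The chain rule now yields \eqref{eq:gr}. If $M$ has a boundary, the boundary terms vanish and $g_r(h)$ inherits the Neumann condition from $h$.

Interpolation in \eqref{eq:gr} bounds $\Lambda^\vartheta g_r(h)$ with the factor $r^{p+\frac12-\vartheta}$, which is summable in $r$.
\end{proof}

\begin{lemma}\label{lem:upper}
The estimate $\norm{f(v)}_{H^{m'}}\le C(1+\norm v_{H^m})^2$ holds for
\begin{equation}\label{eq:pairs}
(m,m')=(1,\tfrac12),\quad(\tfrac54,1+\tfrac{p-1}8),\quad(2,\vartheta)\ \text{ with }\vartheta<\vartheta_*.
\end{equation}
The equation \eqref{NLW} is globally well-posed in $\cH^1$. If $1\le s<s_1$ and $\vec u(0)\in\cH^s$, then $\vec u\in C(\R;\cH^s)$ and $\norm{\vec u(t)}_{\cH^s}\le C\langle t\rangle^C$, uniformly on bounded sets of data.
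\end{lemma}

\begin{proof}
For the first pair, use $\nabla f(v)=f'(v)\nabla v$ and $W^{1,4/3}\subset H^{1/2}$. For the second, $v\in C^{1/4}$, so that $f'(v)\in C^{(p-1)/4}$ is a multiplier on $H^{(p-1)/8}$. For the third, use Lemma \ref{lem:R} with $Y=1$ and $h=v-1$.

The map $f:H^1\to L^2$ is Lipschitz on bounded sets, and the energy controls the $\cH^1$ norm. This gives global well-posedness. The free wave group $\mathcal W(t)$ has norm $O(\langle t\rangle)$ on every $\cH^m$. Duhamel's formula with the three pairs then gives the last assertion successively for the indices $\min\{s,\frac54\}$, $\min\{s,2\}$ and $s$.
\end{proof}

\subsection{Extraction of the resonant harmonic}
For $k>0$ and $z=kx+ix'$, Hill's equation $x''+(k^2+V(\theta))x=0$ reads
\begin{equation}\label{eq:hill}
z'=-ikz-\frac i{2k}V(\theta)(z+\bar z).
\end{equation}
The next lemma removes all the non-resonant harmonics at once. Weighted sequence spaces are used in a similar way in the study of spectral gaps \cite{P}.

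\begin{lemma}\label{lem:floq}
There is $n_0$ such that the following holds for integers $n\ge n_0$ and $|k-n|\le1/2$. There are real numbers $\omega,\beta$ and a $\pi$-periodic $C^1$ family of real-linear maps $B(\theta)$ of $\C$ such that $z=B(\theta)c$ transforms \eqref{eq:hill} into
\begin{equation}\label{eq:nf}
c'=L(\theta)c:=-i\omega c-i\beta e^{-2in\theta}\bar c.
\end{equation}
As $k\to\infty$, we have
\[
B=I+O(k^{-1}),\qquad B'=O(1),\qquad|\beta|=(\beta_*+o(1))k^{-p-1}.
\]
Moreover, there is $k_n^*=n+O(1/n)$ such that
\begin{equation}\label{eq:center}
\tfrac12|k-k_n^*|\le|\omega-n|\le2|k-k_n^*|.
\end{equation}
\end{lemma}

\begin{proof}
We look for $Bc=\alpha c+\bar\gamma\bar c$, where $\alpha=\sum\alpha_le^{2il\theta}$ and $\gamma=\sum\gamma_le^{2il\theta}$ have real coefficients, $\alpha_0=1$ and $\gamma_n=0$. Put $S=V(\alpha+\gamma)/(2k)$. Comparing the coefficients of $c$ and $\bar c$, we find the conditions
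\begin{equation}\label{eq:ag}
\begin{aligned}
\alpha'+i(k-\omega)\alpha&=-iS-i\beta e^{2in\theta}\bar\gamma,\\
\gamma'-i(k+\omega)\gamma&=iS-i\beta e^{2in\theta}\bar\alpha.
\end{aligned}
\end{equation}
The zeroth coefficient of the first equation and the $n$-th coefficient of the second say that $\omega=k+S_0$ and $\beta=S_n$. The others say that
\begin{equation}\label{eq:fp}
\alpha_l=-\frac{S_l+S_n\gamma_{n-l}}{2l-S_0}\quad(l\ne0),\qquad
\gamma_l=\frac{S_l-S_n\alpha_{n-l}}{2l-2k-S_0}\quad(l\ne n).
\end{equation}

Let $|x|_p=\sup_l\langle l\rangle^p|x_l|$. Since $p>1$, convolution is bounded for this norm, and $|V|_p<\infty$ by \eqref{eq:Vl}. On the ball $|\alpha-1|_p+|\gamma|_p\le1$, we have $|S|_p\le C/k$, so the denominators in \eqref{eq:fp} have modulus at least $1/2$. Further, $\langle l\rangle\le C\langle n\rangle\langle n-l\rangle$ gives
\[
|S_nx_{n-\cdot}|_p\le C|S|_p|x|_p.
\]
Thus the right-hand side of \eqref{eq:fp} has norm $O(1/k)$, and Lipschitz constant $O(1/k)$ with respect to $(\alpha,\gamma,k)$. We obtain a fixed point, which is Lipschitz in $k$ and satisfies $|\alpha-1|_p+|\gamma|_p\le C/k$.

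The bound on $B$ follows, and \eqref{eq:ag} shows that $B\in C^1$ and $B'=O(1)$. Next, $\beta=V_n/(2k)+O(k^{-p-2})$. Finally, $\omega-k=S_0$ is $O(1/k)$ and has Lipschitz constant $O(1/k)$ in $k$. Hence $\omega=n$ at a unique point $k_n^*$, and \eqref{eq:center} holds.
\end{proof}

We enlarge $n_0$ so that $|\beta|\le2\beta_*k^{-p-1}$, and define the open set
\[
\mathcal N=\Big\{k>n_0;\ \inf_{n\ge n_0}|k-k_n^*|>8\beta_*k^{-p-1}\Big\}.
\]
For $k\in\mathcal N$ we have $|\omega-n|\ge2|\beta|$ and $\omega\ne n$.

For bounded $k$ we use Floquet's theorem (see \cite{MW}). The trace of the monodromy matrix of \eqref{eq:hill} over $[0,\pi]$ is a nonconstant entire function of $k^2$. It therefore equals $\pm2$ only on a countable set $\mathcal E$. If $k\notin\mathcal E$, a $2\pi$-periodic $C^1$ real-linear substitution $z=B(\theta)c$ reduces \eqref{eq:hill} to $c'=Lc$, where
\begin{equation}\label{eq:low}
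Lc=-i\omega c\quad(\omega\in\R),\qquad\text{or}\qquad Lc=\xi\bar c\quad(\xi>0).
\end{equation}
We call these cases elliptic and hyperbolic, respectively. The norms of $B$, $B^{-1}$, $B'$, and the number $1/\xi$ in the hyperbolic case, can be taken locally bounded in $k\notin\mathcal E$. Let $\mathcal K(\ell)$ be the interior of the set of $k\notin\mathcal E$ for which they can all be taken at most $\ell$. These open sets increase to $(0,\infty)\setminus\mathcal E$ as $\ell\to\infty$.

\subsection{Choice of the amplitude}\label{sec:adm}
Let $0<\eta<1$. We say that $(j_0,n)$ is an \emph{$\eta$-isolated resonance} of the sequence $(k_j)_{j\ge1}$ if
\begin{enumerate}
\item[(R1)] $|k_{j_0}-k_n^*|<n^{-p-2}$,
\item[(R2)] $k_j\in\mathcal N\cup\mathcal K(\log n)$ whenever $k_j\le(1-\eta)k_{j_0}$.
\end{enumerate}
The sequence is \emph{admissible} if, for every $\eta$, it has $\eta$-isolated resonances with arbitrarily large $n$.

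\begin{lemma}\label{lem:adm}
The sequence $(\varrho k_j)$ is admissible for a dense $G_\delta$ set of $\varrho>0$.
\end{lemma}

\begin{proof}
For fixed $(\eta,j_0,n)$, the conditions are open in $\varrho$, because the finite set of indices in (R2) does not depend on $\varrho$. It suffices to consider $\eta=\frac12,\frac13,\dots$. By Baire's theorem, we only need to show that almost every $\varrho_0$ is a limit of points which have $\eta$-isolated resonances with $n\to\infty$.

Put $\varrho_{j,n}=k_n^*/k_j$ and fix $q\in(3,p+2)$. For each $j$, a bounded interval contains $O(k_j)$ of these points, and $\sum k_j^{1-q}<\infty$ by \eqref{eq:weyl}. By the Borel--Cantelli lemma, for almost every $\varrho_0$ there is $c>0$ such that
\[
|\varrho_0-\varrho_{j,n}|\ge ck_j^{-q}\quad\text{and}\quad\varrho_0k_j\notin\mathcal E\qquad\text{for all }j\ge1,\ n\ge n_0.
\]

Given $J$, let $(j_0,n)$ minimize $k_j^{1/2}|\varrho_0-\varrho_{j,n}|$ over $1\le j\le J$ and $n\ge n_0$. Put $\varrho=\varrho_{j_0,n}$, so that (R1) holds for $(\varrho k_j)$. Since $\min_n|\varrho_0-\varrho_{j,n}|\le C/k_j$, the minimum tends to zero as $J\to\infty$. Hence $j_0\to\infty$, $\varrho\to\varrho_0$ and $n\to\infty$.

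Let $k_j\le(1-\eta)k_{j_0}$ and $n'\ge n_0$. Minimality gives
\[
|\varrho_0-\varrho|\le(1-\eta)^{1/2}|\varrho_0-\varrho_{j,n'}|,
\]
and therefore
\[
|\varrho k_j-k_{n'}^*|\ge\frac\eta2k_j|\varrho_0-\varrho_{j,n'}|\ge\frac{c\eta}2k_j^{1-q}.
\]
As $q-1<p+1$, we get $\varrho k_j\in\mathcal N$ for $k_j\ge K$, where $K$ is independent of large $J$. For the finitely many $j$ with $k_j<K$, the points $\varrho_0k_j$ lie in one open set $\mathcal K(\ell_0)$. For large $J$ the points $\varrho k_j$ lie there too, and $\log n\ge\ell_0$. This proves (R2).
\end{proof}

In particular, $\mathcal B$ is a dense $G_\delta$ set.

\section{Construction of a solution converging to the periodic profile}\label{sec:glue}

We show that an excursion can be added to any element of $\mathcal S$ at the cost of a small change of the data.

\begin{proposition}\label{prop:glue}
Let $s\in(s_0,s_1)$ and $v\in\mathcal S$, and let $U_N$ be solutions satisfying \eqref{eq:small}. There are $a,C>0$ and, for large $N$, solutions $u_N$ such that
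\begin{gather}
\norm{\vec u_N(t)-\vec U_N(t)}_{\cH^1}\le Ce^{-at}\qquad(t\ge0),\label{eq:g1}\\
\norm{\vec u_N(0)-\vec v(0)}_{\cH^s}+\sup_{t\ge0}\norm{\vec u_N(t)-\vec v(t)}_{\cH^1}\to0.\label{eq:g2}
\end{gather}
\end{proposition}

\begin{proof}
Choose $a>0$ smaller than the decay rate of $v-y$, such that $-a$ is not the real part of a Floquet exponent of $x''+(k_j^2+V)x=0$ for any $j\ge0$. Then
\[
(\partial_t^2-\Delta+V(t))w=\Phi
\]
has a linear solution operator on $[T,\infty)$ satisfying
\begin{equation}\label{eq:lin}
\sup_{t\ge T}e^{at}\norm{\vec w(t)}_{\cH^1}\le C\sup_{t\ge T}e^{at}\norm{\Phi(t)}_{L^2},
\end{equation}
with $C$ independent of $T$. Indeed, if $k_j\ge2\norm V_{L^\infty}/a$, the propagator of \eqref{eq:hill} from $t'$ to $t$ has norm at most $e^{a|t-t'|/2}$, and we integrate from $+\infty$. Each of the finitely many other modes solves a periodic $2\times2$ system, which has an exponential dichotomy after multiplication by $e^{at}$.

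Put $g=U_N-y$. The function $u_N=v+g+w$ solves \eqref{NLW} if $w$ solves the above equation with
\[
\Phi=\Phi(w):=-f(v+g+w)+f(v)+f(y+g)-f(y)+f'(y)w.
\]
Since $f'$ is H\"older continuous of order $p-1$, we have
\begin{align*}
|\Phi(0)|&\le C|v-y||g|^{p-1},\\
|\Phi(w)-\Phi(\tilde w)|&\le C(|v-y|+|g|+|w|+|\tilde w|)^{p-1}|w-\tilde w|.
\end{align*}
We use $H^1\subset L^{2p}$ and fix $T$ large. For large $N$, we obtain a contraction on the unit ball of the norm on the left of \eqref{eq:lin}. Its fixed point has norm $O(\sup_{t\ge0}\norm g_{H^1}^{p-1})=o(1)$. We extend $u_N$ to all times by the flow. Since $\vec u_N(T)\to\vec v(T)$ in $\cH^1$, continuous dependence on $[0,T]$ gives \eqref{eq:g1} and the $\cH^1$ part of \eqref{eq:g2}.

It remains to treat the $\cH^s$ norm. By \eqref{eq:g1},
\begin{equation}\label{eq:duh}
\vec u_N(0)-\vec U_N(0)=\int_0^\infty\mathcal W(-t)\big(0,f(u_N)-f(U_N)\big)\,dt,
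\end{equation}
and $\norm{f(u_N)-f(U_N)}_{L^2}\le Ce^{-at}$. Let $(m,m')$ be a pair in \eqref{eq:pairs}, and suppose that $\vec u_N(0)$ is bounded in $\cH^m$. By Lemma \ref{lem:upper}, $f(u_N)$ and $f(U_N)$ grow at most polynomially in $H^{m'}$, uniformly in $N$. By interpolation, their difference decays exponentially in $H^{m''}$ for $m''<m'$. Hence \eqref{eq:duh} is bounded in $\cH^{m''+1}$.

The first pair shows that $\vec u_N(0)$ is bounded in $\cH^{5/4}$, and then the second shows that it is bounded in $\cH^2$. The third shows that \eqref{eq:duh} is bounded in $\cH^{s'}$ for some $s'>s$. As \eqref{eq:duh} converges to $\vec v(0)-\vec y(0)$ in $\cH^1$, it converges in $\cH^s$ as well. Together with \eqref{eq:small}, this proves \eqref{eq:g2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Proposition \ref{prop:main}]
As explained above, we may take $b=1$. Set $v_0=y$. We construct $v_i\in\mathcal S$ and frequencies $N_i\ge i$ such that
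\begin{gather*}
\norm{\vec v_i(0)-\vec v_{i-1}(0)}_{\cH^s}+\sup_{t\ge0}\norm{\vec v_i(t)-\vec v_{i-1}(t)}_{\cH^1}<2^{-i}\varepsilon,\\
|z_{j(N_m)}[v_i](T_{N_m})|>\tfrac12c_0N_m^{-1-\frac p2}\qquad(1\le m\le i).
\end{gather*}
Given $v_{i-1}$, we apply Proposition \ref{prop:glue} with $v=v_{i-1}$ and take $v_i=u_{N_i}$ with $N_i$ large. Then $v_i\in\mathcal S$ by \eqref{eq:g1}. The first inequality, and the second for $m<i$, follow from \eqref{eq:g2}. The case $m=i$ follows from \eqref{eq:peak} and \eqref{eq:g1}, because $e^{-aT_N}=o(N^{-1-p/2})$.

The data $\vec v_i(0)$ converge in $\cH^s$. Let $u$ be the solution with the limit data. Then $\vec v_i\to\vec u$ in $\cH^1$ uniformly for $t\ge0$, and so $\vec u(t)-\vec y(t)\to0$ in $\cH^1$. For $N=N_m$,
\[
\norm{\vec u(T_N)}_{\cH^s}\ge cN^{s-1}|z_{j(N)}[u](T_N)|\ge cN^{s-s_0}.
\]
Since $N^{p+1}\sim T_N/\log T_N$, we obtain \eqref{eq:growth}. The last assertion holds because $\mathcal B$ is dense and $\vec y_b(0)\to0$ as $b\to0$.
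\end{proof}

\section{Proof of the main proposition}\label{sec:proof}

We construct a solution which converges to $y$ as $t\to-\infty$, and reverse time at the end. Fix $\sigma\in(s-s_0,s_1-s_0)$. By the definition of $s_1$, we can fix $\eta>0$ so small that $\kappa:=(1-\eta)^{-3}$ satisfies
\begin{equation}\label{eq:par}
\kappa<p,\qquad(1+\kappa)\sigma<\min\Big\{p-1,\ 1-\frac p2-\eta\Big\}.
\end{equation}
Let $(j_0,n)$ be an $\eta$-isolated resonance with $n$ large. Put
\[
N=k_{j_0},\qquad\ell=\log n,\qquad\epsilon=N^{-(1+\kappa)\sigma}.
\]
Constants below do not depend on $N$ or on the time interval, and $o(1)$ refers to $N\to\infty$.

We call an index $j\ge1$ \emph{high} if $k_j>(1-\eta)N$. We call it \emph{middle} if it is not high and $k_j\in\mathcal N$, and \emph{low} otherwise. For high and middle indices, we take $B_j,L_j,\omega_j,\beta_j$ from Lemma \ref{lem:floq}, with $n_j$ an integer nearest to $k_j$. For low indices, $k_j\in\mathcal K(\ell)$ by (R2), and we take $B_j,L_j$ from \eqref{eq:low}. In all cases, $B_j$, $B_j^{-1}$ and $B_j'$ have norm at most $\ell$.

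Set $\lambda=|\beta_{j_0}|\sim N^{-p-1}$. Since $p+1<3$,
\begin{equation}\label{eq:high}
|\beta_j|\le\kappa\lambda\qquad\text{for every high }j.
\end{equation}

\subsection{Modulation and the main part}
Let $e_0=F(y(0))$ be the energy of $y$. Consider a solution $u$ with data in $\cH^s$ and with energy $e_0$. Write $u=Y(t)+h(t,x)$ with $\int_Mh=0$, and $z_j=z_j[u]$. We measure sequences $x=(x_j)_{j\ge1}$ by
\[
\norm x^2=\sum_jm_j^2|x_j|^2,\qquad m_j=\max\{N/k_j,\ (k_j/N)^{s-1}\}\ge1.
\]
Note that $m_{j_0}=1$. By the definition and \eqref{eq:GN},
\begin{equation}\label{eq:h}
N\norm h_{L^2}+\norm h_{L^\infty}+N^{-1}\norm h_{H^2}+N^{1-s}\norm{\vec h}_{\cH^s}\le C\norm z.
\end{equation}

Suppose that $\norm z\le N^{-1}$ on a time interval. Then $(Y,\dot Y)$ stays near the orbit of $y$, by conservation of energy. We introduce $C^1$ coordinates $(\Omega,\theta)$ by
\[
Y=\Omega^{\frac2{p-1}}y(\theta),\qquad\dot Y=\Omega^{\frac{p+1}{p-1}}y'(\theta).
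\]
The energy identity reads
\[
e_0=e_0\Omega^{\frac{2(p+1)}{p-1}}+\frac12\sum_j|z_j|^2+\int_M\big(F(Y+h)-F(Y)-f(Y)h\big).
\]
The integral is $O(\norm h_{L^2}^2)$. Thus, with $\nu=\frac{p-1}{4(p+1)e_0}$,
\begin{equation}\label{eq:Om}
\Omega=1-\nu\sum_j|z_j|^2+O(N^{-2}\norm z^2).
\end{equation}

Put $R_j=(R(Y,h),\phi_j)_{L^2}$ and $\rho=1+|Y|^{p-2}$. We have $\ddot Y+f(Y)=-R_0$, whereas $\dot\theta=\Omega$ along the unperturbed flow. By \eqref{eq:Rpt} and \eqref{eq:h},
\begin{equation}\label{eq:th}
|\dot\theta-\Omega|\le C|R_0|\le C\min\{\rho N^{-2}\norm z^2,\ \norm z^p\}.
\end{equation}
In particular $1/2\le\dot\theta\le2$. The zeros of $y$ are simple and $p>1$, so $\int\rho\,dt\le C$ on intervals of length at most one. In the slow time $\tau=\lambda t$, this gives
\begin{equation}\label{eq:rho}
\int_I\rho\,d\tau\le C\qquad\text{for every $\tau$-interval $I$ with }|I|\le1.
\end{equation}

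By homogeneity, $f'(Y)=\Omega^2V(\theta)$. Hence $h_j=(h,\phi_j)_{L^2}$ solves
\[
\ddot h_j+(k_j^2+\Omega^2V(\theta))h_j=-R_j.
\]
Writing $z_j=B_j(\theta)c_j$, we obtain
\begin{equation}\label{eq:c}
\begin{aligned}
\dot c_j&=L_j(\theta)c_j+G_j,\\
G_j&=-B_j^{-1}\big((\dot\theta-1)B_j'c_j+i(\Omega^2-1)Vh_j+iR_j\big).
\end{aligned}
\end{equation}

Let $r=(\lambda/(n\nu))^{1/2}\sim N^{-1-p/2}$, and choose $\varphi\in\R$ with $-i\beta_{j_0}e^{-2i\varphi}=\lambda$. We rescale by
\[
c_{j_0}=re^{i\varphi-in\theta}\zeta,\qquad c_j=rd_j\quad(j\ne j_0).
\]
Put $\delta=(\omega_{j_0}-n)/\lambda$, which is $O(1/N)$ by (R1) and \eqref{eq:center}. Then
\begin{equation}\label{eq:zeta}
\frac{d\zeta}{d\tau}=\bar\zeta-i\delta\zeta+i\frac{n(\dot\theta-1)}\lambda\zeta+e^{in\theta-i\varphi}\frac{G_{j_0}}{r\lambda}.
\end{equation}
By \eqref{eq:Om} and the choice of $r$, the main part of this equation is
\[
\frac{d\zeta}{d\tau}=X(\zeta):=\bar\zeta-i(|\zeta|^2+\delta)\zeta.
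\]
It has an explicit homoclinic solution. Write $\delta=\sin2\psi$ with $\psi$ small, and put $\mu=\cos2\psi=1-o(1)$. The solution is
\[
\zeta_*(\tau)=\frac{2\mu}{Z(\tau)},\qquad Z(\tau)=e^{i\psi-\mu\tau}+ie^{-i\psi+\mu\tau},
\]
as one checks from the identity $-Z'\bar Z=Z^2-i\delta|Z|^2-4i\mu^2$. Since $|Z|^2=2\cosh2\mu\tau+2\delta$, we have
\begin{equation}\label{eq:hom}
|\zeta_*(\tau)|\le Ce^{-\mu|\tau|},\qquad|\zeta_*(0)|^2=2(1-\delta).
\end{equation}
We complete the sequence $d=(d_j)$ by setting $d_{j_0}=\zeta-\zeta_*$.

\subsection{Estimate of the remainders}
Let $d^u$ be the finite vector formed by $\Re d_j$ for the low hyperbolic indices $j$. Put $d^c=d-d^u$. Let $t_1$ be the largest multiple of $2\pi$ with $\lambda t_1\le\sigma\log N$.

\begin{lemma}\label{lem:boot}
Let $t_0\le t_*\le t_1$. Suppose that $d^c(t_0)=0$ and
\begin{equation}\label{eq:boot}
\norm d\le\epsilon e^{\kappa\tau}\qquad\text{on }[t_0,t_*].
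\end{equation}
If $N$ is large, the following hold on $[t_0,t_*]$.
\begin{enumerate}
\item[(i)] $\norm z\le C\ell re^{-\mu|\tau|}$ and $n|\dot\theta-1|\le C\lambda\rho e^{-\mu|\tau|}$.
\item[(ii)] $\norm{d^c}\le\frac14\epsilon e^{\kappa\tau}$.
\item[(iii)] $\frac d{dt}(e^{-\kappa\tau}\norm{d^u})>0$ whenever $\norm{d^u}=\frac12\epsilon e^{\kappa\tau}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\tau\le\sigma\log N$, we have
\begin{equation}\label{eq:eps}
\epsilon e^{\kappa\tau}\le\min\{N^{-\sigma},e^{-|\tau|}\}.
\end{equation}
Hence $\norm z\le\ell\norm c\le C\ell re^{-\mu|\tau|}=o(N^{-1})$. In particular, the standing assumption $\norm z\le N^{-1}$ is strictly improved. Since $B_{j_0}=I+O(1/N)$, the estimates \eqref{eq:Om} and \eqref{eq:th} give
\begin{equation}\label{eq:phase}
\frac{n(\dot\theta-1)}\lambda=-|\zeta|^2+O\big(\ell^2\norm d^2+N^{-1}\rho e^{-2\mu|\tau|}\big).
\end{equation}
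With \eqref{eq:eps}, this proves (i).

Let us estimate $G$. Take $q=2/(2-\eta)>1$. By the embedding $L^q\subset H^{-1}$, \eqref{eq:Rpt}, Lemma \ref{lem:R} and \eqref{eq:h},
\begin{align*}
\norm{(R_j)_{j\ge1}}&\le CN\norm R_{L^q}+N^{1-s}\norm{\Lambda^{s-1}R}_{L^2}\\
&\le C\rho N\norm h_{L^2}^{2-\eta}\norm h_{L^\infty}^\eta+C\rho N^{-1}\norm z^2
\le C\rho N^{\eta-1}\norm z^2.
\end{align*}
The other two terms in the bracket in \eqref{eq:c} obey the same bound, because $|\dot\theta-1|+|\Omega-1|\le C\rho\norm z^2$ and $\ell\norm c\le N^{-1}$. Since $r/\lambda\sim N^{p/2}$, we see from \eqref{eq:par} that
\begin{equation}\label{eq:G}
\frac{\norm G}{r\lambda}\le C\ell^3N^{\frac p2-1+\eta}\rho e^{-2\mu|\tau|}=o(1)\epsilon\rho e^{-2\mu|\tau|}.
\end{equation}

To prove (ii), we set $D^2=\sum_jm_j^2Q_j$, where
\[
Q_j=\begin{cases}
|d_j|^2+\dfrac{\beta_j}{\omega_j-n_j}\Re(e^{2in_j\theta}d_j^2)&\text{for middle }j,\\
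(\operatorname{Im}d_j)^2&\text{for low hyperbolic }j,\\
|d_j|^2&\text{otherwise.}
\end{cases}
\]
By the definition of $\mathcal N$, we have $\frac12\norm{d^c}^2\le D^2\le\frac32\norm{d^c}^2$. The terms containing $G$ contribute at most $CD\norm G/(r\lambda)$ to $d(D^2)/d\tau$. The other contributions to $dQ_j/d\tau$ are bounded as follows.

For low $j$, they are nonpositive by \eqref{eq:low}. For high $j\ne j_0$, they are at most $2\kappa Q_j$ by \eqref{eq:nf} and \eqref{eq:high}.

For middle $j$, the function $W=e^{in_j\theta}d_j$ satisfies, apart from the term with $G_j$,
\[
\dot W=-i(\omega_j-n_j)W-i\beta_j\bar W+in_j(\dot\theta-1)W.
\]
The first two terms conserve $Q_j$. By (i) and $n_j\le n$, the last one contributes at most $C\rho e^{-\mu|\tau|}Q_j$.

For $j=j_0$, we use \eqref{eq:zeta} and \eqref{eq:phase}. The difference $X(\zeta)-X(\zeta_*)$ contributes at most $(2+Ce^{-2\mu|\tau|})Q_{j_0}$. By \eqref{eq:boot} and \eqref{eq:eps}, the error in \eqref{eq:phase} contributes at most
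\[
CD\big(\ell^2N^{-\sigma}\epsilon e^{\kappa\tau-\mu|\tau|}+N^{-1}\rho e^{-2\mu|\tau|}\big).
\]

Put $a=2-p$. For large $N$, we have $\mu\ge a$ and $2\mu\ge\kappa+a$, so that $e^{-2\mu|\tau|}\le e^{\kappa\tau-a|\tau|}$. Also $N^{-1}=o(\epsilon)$. Summing the above bounds in their integrated form, we obtain
\[
\frac12\frac{d(D^2)}{d\tau}\le\big(\kappa+C\rho e^{-a|\tau|}\big)D^2+o(1)\epsilon\rho e^{\kappa\tau-a|\tau|}D.
\]
By \eqref{eq:rho}, $\int\rho e^{-a|\tau|}d\tau\le C$. Since $D(t_0)=0$, Gronwall's inequality gives $D\le o(1)\epsilon e^{\kappa\tau}$. This proves (ii).

For (iii) we need a bound without $\rho$. For low $j$, we have $m_j\le CN$. By \eqref{eq:Rpt} and \eqref{eq:h},
\[
N\norm R_{L^2}\le CN\norm h_{L^\infty}^{p-1}\norm h_{L^2}\le C\norm z^p.
\]
We also use the second bound in \eqref{eq:th}. It follows that the low part of $G/r$ has norm at most $C\ell^3r^{p-1}e^{-p\mu|\tau|}$. The hyperbolic exponents are at least $1/\ell$, and $p\mu\ge\kappa$. At a time as in (iii), we therefore have
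\[
\frac d{dt}\big(e^{-\kappa\tau}\norm{d^u}\big)\ge\Big(\frac1\ell-\kappa\lambda\Big)\frac\epsilon2-C\ell^3r^{p-1}.
\]
This is positive, because $\ell^4r^{p-1}\le\ell^4N^{1-p}=o(\epsilon)$ by \eqref{eq:par}.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $t_0<0$. For $x$ in the closed unit ball of the finite-dimensional space of vectors $d^u$, we prescribe
\[
\theta(t_0)=t_0,\qquad d^c(t_0)=0,\qquad d^u(t_0)=\tfrac12\epsilon e^{\kappa\lambda t_0}x.
\]
We choose $\Omega(t_0)$ near $1$ so that the energy is $e_0$. This is possible because the derivative of the energy in $\Omega$ is bounded below there. The data are finite combinations of eigenfunctions, and they depend continuously on $x$. By Lemma \ref{lem:upper}, the solution is continuous in time with values in $\cH^s$. Lemma \ref{lem:boot} (ii) and a continuity argument show that \eqref{eq:boot} holds as long as $t\le t_1$ and $\norm{d^u}\le\frac12\epsilon e^{\kappa\tau}$.

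Suppose that, for every $x$, equality in the last inequality is reached at a first time $t(x)\le t_1$. By Lemma \ref{lem:boot} (iii) and continuous dependence in $\cH^1$, the function $t(x)$ is continuous. Moreover, $t(x)=t_0$ when $\norm x=1$. Then
\[
x\mapsto d^u(t(x))/\norm{d^u(t(x))}
\]
is a retraction of the ball onto its boundary, which contradicts Brouwer's theorem. Thus some $x$ gives a solution $u$ which satisfies \eqref{eq:boot} on $[t_0,t_1]$. If there is no low hyperbolic index, the continuity argument alone gives this solution.

By Lemma \ref{lem:boot} (i) and \eqref{eq:rho}, we have $|\theta(t)-t|\le CN^{-1}\min\{1,e^{\mu\tau}\}$. With \eqref{eq:Om}, this gives
\begin{equation}\label{eq:f1}
\norm{\vec u(t)-\vec y(t)}_{\cH^1}\le CN^{-1}\min\{1,e^{\mu\lambda t}\}\qquad(t_0\le t\le t_1).
\end{equation}
At $t=0$, \eqref{eq:hom} and \eqref{eq:boot} give
\begin{equation}\label{eq:f2}
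|z_{j_0}[u](0)|\ge r.
\end{equation}
At $t=t_1$, \eqref{eq:h} and Lemma \ref{lem:boot} (i) give
\begin{equation}\label{eq:f3}
\norm{\vec u(t_1)-\vec y(t_1)}_{\cH^s}\le CN^{-1}+C\ell N^{s-s_0-\mu\sigma}.
\end{equation}
The right-hand side tends to zero as $N\to\infty$, since $\sigma>s-s_0$.

Now keep $N$ fixed and let $t_0\to-\infty$. By \eqref{eq:f3}, a subsequence of the states $\vec u(t_1)$ converges weakly in $\cH^s$ and strongly in $\cH^1$. The limit solution, again denoted by $u$, satisfies \eqref{eq:f2} and \eqref{eq:f3}, and it satisfies \eqref{eq:f1} for all $t\le t_1$.

Finally, set $U_N(t)=u(t_1-t)$, $T_N=t_1$ and $j(N)=j_0$. Since $y$ is even and $t_1\in2\pi\Z$, we have $y(t_1-t)=y(t)$. Hence \eqref{eq:f1} and \eqref{eq:f3} show that $U_N\in\mathcal S$ and that \eqref{eq:small} holds. The estimate \eqref{eq:peak} follows from \eqref{eq:f2}, and $T_N\sim N^{p+1}\log N$ by the definition of $t_1$.
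\end{proof}

\appendix
\section{Asymptotics of the Fourier coefficients}\label{app}

We prove \eqref{eq:Vl} by comparison with a power of the cosine. The odd counterpart of the formula used below is computed in \cite[Appendix A]{MMU}.

The function $y$ is of class $C^3$. It is even about $0$ and odd about $\pi/2$, and its zeros are simple and coincide with those of $\cos\theta$. Hence $y(\theta)/\cos\theta$ is positive, $\pi$-periodic, of class $C^2$, and even about $\pi/2$. With $a=p-1\in(0,1)$, it follows that
\[
V(\theta)=p|y'(\pi/2)|^a|\cos\theta|^a+g(\theta)|\cos\theta|^a,
\]
where $g\in C^2$ is $\pi$-periodic and $g(\pi/2)=g'(\pi/2)=0$. The last term is of class $C^2$, so its Fourier coefficients are $O(l^{-2})=o(|l|^{-p})$.

For the first term, Cauchy's beta integral and the reflection formula give, for $l\ge1$,
\begin{align*}
\frac1\pi\int_{-\pi/2}^{\pi/2}\cos^a\theta\,\cos2l\theta\,d\theta
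&=\frac{\Gamma(a+1)}{2^a\Gamma(1+\frac a2+l)\Gamma(1+\frac a2-l)}\\
&=(-1)^{l+1}\frac{\Gamma(a+1)\sin\frac{\pi a}2}{2^a\pi}\,\frac{\Gamma(l-\frac a2)}{\Gamma(l+1+\frac a2)}.
\end{align*}
The last quotient equals $(1+o(1))l^{-p}$ as $l\to\infty$, and $\sin\frac{\pi a}2\ne0$. This proves \eqref{eq:Vl}.

\end{document}
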